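\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\pH}{\partial_\infty(\mathbb{H}^n)}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tm}{\widetilde m}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Boundary orbits via rescaled matrices]{Boundary orbits of discrete hyperbolic groups via rescaled matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lim--Oh and Maucourant on the joint distribution of orbits in $\Hn$ and $\pH$, for every non-elementary torsion-free discrete group $\G$ with finite Bowen-Margulis-Sullivan measure. In the hyperboloid model, the contribution of $\g\in\G$ to a correlation of the geodesic flow at time $\log\tau$ is exactly $\tau^{-\de}\Phi(\g/\tau)$, where $\Phi$ is a fixed continuous function on matrices. Mixing therefore determines the limit distribution of the matrices $\g/\tau$, and the theorem follows by evaluating this distribution on one set.

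The appendix proves mixing, so no counting or equidistribution theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $\G$ is a discrete, torsion-free, non-elementary subgroup of $G=\operatorname{Isom}^+(\Hn)$. Such a group fixes no point of the boundary $\pH$, and its critical exponent $\de$ is positive. Let $\{\nu_z:z\in\Hn\}$ be a Patterson-Sullivan density of dimension $\de$ for $\G$ (\cite{Pat}, \cite{Sul79}). We write $m$ for the corresponding Bowen-Margulis-Sullivan measure on $\operatorname{T}^1(\G\backslash\Hn)$ (Definition \ref{def:bms}) and $|m|$ for its total mass.

Given $x\in\Hn$ and $\Om\subset\pH$, the sector $S_x(\Om)$ is the union of the geodesic rays from $x$ that end in $\Om$. The ball with center $x$ and radius $T$ is denoted by $B_T(x)$.

Our purpose is to give a simple proof of the main theorem of Lim and Oh \cite{LO}.

\begin{theorem}\label{thm:main}
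Assume that $|m|<\infty$. Let $x,y\in\Hn$ and $\xi\in\pH$, and let $\Om_1,\Om_2\subset\pH$ be Borel sets with $\nu_x(\partial\Om_1)=\nu_y(\partial\Om_2)=0$. Then
\[
\lim_{T\to\infty}e^{-\de T}\,\#\{\g\in\G:\ \g^{-1}y\in S_x(\Om_1)\cap B_T(x),\ \g\xi\in\Om_2\}
=\frac{\nu_x(\Om_1)\,\nu_y(\Om_2)}{\de\,|m|}.
\]
\end{theorem}

The hypothesis holds for all geometrically finite groups \cite{Sul84}, and for some others \cite{Pei}.

Counting in balls was treated by Margulis \cite{Mar} in the cocompact case, and by Lax and Phillips \cite{LP} for geometrically finite groups with $\de>(n-1)/2$. Roblin \cite[Th\'eor\`eme 4.1.1]{Rob} obtained the joint distribution of $\g x$ and $\g^{-1}y$ whenever $|m|<\infty$, which covers the case $\Om_2=\pH$. For lattices, Theorem \ref{thm:main} is due to Gorodnik and Oh \cite{GO}; see also \cite{GM}.

Two proofs of the general case appear in \cite{LO}. That of Lim and Oh passes through an equidistribution theorem of Oh and Shah \cite{OS}, averages over a solvable subgroup, and the strong wavefront lemma. The shorter one, in the appendix by Maucourant, combines Roblin's theorem with a recurrence estimate for geodesics. Both rest on mixing of the geodesic flow, and much of the work lies in the theorems they quote. Roblin's proof, for instance, works in small cones at suitably placed base points, bounds the contribution of each $\g$ to a correlation from above and below by means of shadows, and then changes base points and patches the local results. Later extensions such as \cite{BZ} and \cite{ELO} also compare correlations with counting sums by geometric estimates.

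We go directly from mixing to Theorem \ref{thm:main}, and an identity takes the place of these estimates. Regard $\g$ as a matrix in $\operatorname{SO}(n,1)$. A change of variables shows that its contribution to a correlation at time $\log\tau$ is
\[
\tau^{-\de}\,\Phi(\g/\tau),
\]
where $\Phi$ is continuous and depends only on the two test functions (Proposition \ref{prop:key}). As $\tau\to\infty$, the matrices $\g/\tau$ accumulate on matrices of rank one. There $\Phi$ is a convolution of two arbitrary functions on the light cone, and such convolutions determine a measure. In Section \ref{s:equi} we find the limit distribution of $\g/\tau$ in this way (Theorem \ref{thm:equi}). In Section \ref{s:proof} we observe that the three conditions in Theorem \ref{thm:main} define one fixed set of matrices, whose boundary is null for the limit measure. No shadow lemma, thickening of sectors or Burger-Roblin measure is needed. Appendix \ref{app} proves mixing from the definitions.

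Several ingredients are borrowed. Counting by unfolding a correlation is the method of Margulis \cite{Mar}. Limits of rescaled matrices were introduced for lattices by Maucourant \cite{Mau}, and were studied for geometrically finite Fuchsian groups by Hemo \cite{Hemo}. The measures $\omega$ and $\mu_u$ below are standard; see \cite{Rob}, and \cite{MS} for a linear model. The last step is a linear form of the contraction of the boundary by large elements, which also underlies \cite{GM}. Theorem \ref{thm:equi} is in substance Roblin's theorem for $\Hn$, so what we offer is its proof through Proposition \ref{prop:key}.

\section{Equidistribution of rescaled matrices}\label{s:equi}

Equip $V=\R^{n+1}$ with the form $u\cdot w=u_0w_0-u_1w_1-\dots-u_nw_n$, and put
\[
\Hn=\{z: z\cdot z=1,\ z_0>0\},\qquad C=\{u: u\cdot u=0,\ u_0>0\}.
\]
Then $G=\operatorname{SO}^\circ(n,1)$ and $\cosh d(z,z')=z\cdot z'$. The boundary $\pH$ is the set of rays $[u]$ of $C$, and the Busemann function is $\beta_{[u]}(z,z')=\log\frac{u\cdot z}{u\cdot z'}$. For $\zeta\in\pH$ and $z\in\Hn$, let $\zeta_z$ be the vector on the ray $\zeta$ with $\zeta_z\cdot z=1$. We fix $x,y\in\Hn$ and choose coordinates in which $x=(1,0,\dots,0)$.

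The nonzero finite measures $\nu_z$ satisfy $\g_*\nu_z=\nu_{\g z}$ and $d\nu_z/d\nu_{z'}=e^{-\de\beta(z,z')}$. The second relation says that
\begin{equation}\label{eq:conf}
(u\cdot z)^\de\,d\nu_z([u])\quad\text{does not depend on } z.
\end{equation}

We identify $\operatorname{T}^1(\Hn)$ with
\[
Y=\{(u,w)\in C\times C:\ u\cdot w=2\}.
\]
The pair $(u,w)$ is the vector $(u-w)/2$ based at $(u+w)/2$. Its forward and backward endpoints are $[u]$ and $[w]$, and the geodesic flow is $\cG_t(u,w)=(e^tu,e^{-t}w)$. Since $\beta_{[u]}(z,\frac{u+w}2)=\log(u\cdot z)$, and likewise for $w$, the usual definition of $m$ takes the following form.

\begin{definition}\label{def:bms}
The \emph{Bowen-Margulis-Sullivan measure} $m$ is the measure on $\G\backslash Y$ induced by
\[
d\tm(u,w)=(u\cdot z)^\de(w\cdot z)^\de\,d\nu_z([u])\,d\nu_z([w])\,dt ,
\]
where $dt$ is length along the geodesic with endpoints $[u]\ne[w]$.
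\end{definition}

For $u\in C$, the horosphere $H_u=\{w\in C:u\cdot w=2\}$ meets every ray other than $[u]$ exactly once. Define measures $\omega$ on $C$ and $\mu_u$ on $H_u$ by
\[
d\omega(r\zeta_z)=r^{\de}\,d\nu_z(\zeta)\,\frac{dr}r,\qquad
d\mu_u(w)=(w\cdot z)^\de\,d\nu_z([w]).
\]
By \eqref{eq:conf}, neither depends on $z$. Replacing $z$ by $\g z$, we obtain, for $\g\in\G$ and $\tau>0$,
\begin{equation}\label{eq:scale}
\omega(\tau\g E)=\tau^\de\omega(E),\qquad
\int f(\tau\g w)\,d\mu_u(w)=\tau^{-\de}\int f\,d\mu_{\g u/\tau}.
\end{equation}
Definition \ref{def:bms} now reads $d\tm(u,w)=d\mu_u(w)\,d\omega(u)=d\mu_w(u)\,d\omega(w)$. Thus $\tm(\varphi)=\omega(\varphi^+)=\omega(\varphi^-)$ for $\varphi\in C_c(Y)$, where
\[
\varphi^+(u)=\int\varphi(u,w)\,d\mu_u(w),\qquad
\varphi^-(w)=\int\varphi(u,w)\,d\mu_w(u).
\]
Taking $z=x$ gives the explicit formula
\begin{equation}\label{eq:mu}
\int f\,d\mu_u=\int f\Big(\frac{2\zeta_x}{u\cdot\zeta_x}\Big)\Big(\frac2{u\cdot\zeta_x}\Big)^{\de}d\nu_x(\zeta).
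\end{equation}
The integrand is taken to be $0$ where $u\cdot\zeta_x=0$, and accordingly we set $\mu_0=0$. If $f$ has compact support, the integrand vanishes whenever $u\cdot\zeta_x$ is small, so the denominators cause no singularity. In particular, $\varphi^+$ and $\varphi^-$ are continuous.

From now on we assume that $|m|<\infty$. Our only dynamical input is the following theorem of Rudolph \cite{Rud} and Babillot \cite{Bab}, which is proved in Appendix \ref{app}.

\begin{theorem}\label{thm:mix}
For $f_1,f_2\in L^2(m)$, we have $\int (f_1\circ\cG_t)\,f_2\,dm\to m(f_1)m(f_2)/|m|$ as $t\to\pm\infty$.
\end{theorem}

We also need two standard facts.

\begin{lemma}\label{lem:atom}
The measure $\nu_x$ has no atoms.
\end{lemma}

\begin{proof}
Suppose that $[u]$ is an atom. Its $\G$-orbit contains a second atom, and $\tm$ restricts to a positive multiple of $dt$ on the flow line joining the two. As $|m|<\infty$, this line does not inject into $\G\backslash Y$. Hence $\g u=e^\ell u$ for some $\g\in\G$ and $\ell\ne0$. Then \eqref{eq:scale} shows that the segment $E=\{ru:0<r<1\}$ satisfies $\omega(E)=\omega(\g E)=e^{\de\ell}\omega(E)$. This is impossible, since $0<\omega(E)<\infty$.
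\end{proof}

\begin{lemma}\label{lem:onto}
For any non-negative $a,b\in C_c(C)$, there are non-negative $\varphi,\psi\in C_c(Y)$ with $\varphi^+=a$ and $\psi^-=b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:atom}, $\mu_u\ne0$ for every $u\in C$. By compactness, some non-negative $\chi\in C_c(Y)$ has $\chi^+>0$ on $\supp a$. Take $\varphi(u,w)=a(u)\chi(u,w)/\chi^+(u)$, extended by zero. The construction of $\psi$ is symmetric.
\end{proof}

For $Z\in\operatorname{End}(V)$, let $Z^*$ be its adjoint for the Lorentz form, so that $g^*=g^{-1}$ for $g\in G$. For $p,q\in C$, define the rank one matrix $p\otimes q$ by
\[
(p\otimes q)u=\tfrac12(q\cdot u)\,p .
\]
Its adjoint is $q\otimes p$, and it determines $(p,q)$ up to replacement by $(sp,q/s)$ with $s>0$. Set
\[
\cR=\{p\otimes q:\ p,q\in C\},\qquad
\cZ=\{g/\tau:\ g\in G,\ \tau\ge1\}\cup\cR\cup\{0\}.
\]
Every $g\in G$ has a Cartan decomposition $ka_tk'$, where $k,k'\in\operatorname{SO}(n)$, $t\ge0$, and $a_t$ is the translation by $t$ in the $(0,1)$-plane. As $t\to\infty$,
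\[
e^{-t}a_t\to(1,1,0,\dots,0)\otimes(1,-1,0,\dots,0).
\]
It follows that \emph{the nonzero limits of sequences $g_i/\tau_i$ with $\tau_i\to\infty$ are exactly the elements of $\cR$}. In particular, $\cZ$ is closed and the matrices $g/\tau$ are dense in it.

For $Z\in\cZ$, both $Z$ and $Z^*$ map $C$ into $C\cup\{0\}$. We write $|Z|=Zx\cdot x$, so that $|g|=\cosh d(gx,x)$. This number bounds every entry of $Z$, so the sets $\{Z\in\cZ:|Z|\le R\}$ are compact.

\begin{proposition}\label{prop:key}
For $\varphi,\psi\in C_c(Y)$ and $Z\in\cZ$, put
\[
\Phi(Z)=\int_C\int\varphi(Zu,w)\,\psi(u,Z^*w)\,d\mu_{Zu}(w)\,d\omega(u).
\]
\begin{enumerate}
\item For $\g\in\G$ and $\tau\ge1$,
\[
\int_Y\varphi(\g\,\cG_{-\log\tau}v)\,\psi(v)\,d\tm(v)=\tau^{-\de}\,\Phi(\g/\tau).
\]
\item For $p,q\in C$,
\[
\Phi(p\otimes q)=\int_0^\infty\varphi^+(sp)\,\psi^-(q/s)\,\frac{ds}s .
\]
\item $\Phi\in C_c(\cZ)$.
\end{enumerate}
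\end{proposition}

\begin{proof}
(1) Put $Z=\g/\tau$. The left side is
\[
\int_C\int\varphi(Zu,\tau\g w)\,\psi(u,w)\,d\mu_u(w)\,d\omega(u).
\]
Since $w=Z^*(\tau\g w)$, the claim is the second formula of \eqref{eq:scale}, applied to the inner integral.

(2) Let $Z=p\otimes q$. On the ray $[q]$ we have $Zu=0$, and the inner integral defining $\Phi(Z)$ vanishes. For $u$ off this ray, put $s=\frac12\,q\cdot u>0$. Then $Zu=sp$, and $Z^*w=q/s$ for every $w\in H_{sp}$. The inner integral therefore equals $\varphi^+(sp)\,\psi(u,q/s)$. The level sets of $s$ are the horospheres $H_{q/s}$, and $ds/s=dr/r$ along each ray, so $d\omega(u)=d\mu_{q/s}(u)\,ds/s$. Integrating over $u\in H_{q/s}$ gives (2).

(3) By \eqref{eq:mu}, $\Phi(Z)$ is the integral with respect to $d\nu_x(\zeta)\,d\omega(u)$ of
\[
\varphi(Zu,w)\,\psi(u,Z^*w)\,w_0^\de,\qquad\text{where } w=\frac{2\zeta_x}{Zu\cdot\zeta_x}.
\]
This expression is continuous in $(Z,u,\zeta)$ where $Zu\cdot\zeta_x>0$. It vanishes unless $w_0=2/(Zu\cdot\zeta_x)$ is at most a fixed constant and $u$ lies in a fixed compact subset of $C$. Hence it is bounded and continuous everywhere, and $\Phi$ is continuous by dominated convergence.

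If $\Phi(g/\tau)\ne0$, then $g\,\cG_{-\log\tau}(\supp\psi)$ meets $\supp\varphi$. The triangle inequality gives $d(gx,x)\le\log\tau+c$, where $c$ depends only on the two supports. So $|g/\tau|\le e^c$. By density, $\Phi(Z)=0$ whenever $|Z|>e^c$.
\end{proof}

For $\tau\ge1$, define a measure $N_\tau$ on $\cZ$ by
\[
N_\tau(f)=\tau^{-\de}\sum_{\g\in\G}f(\g/\tau).
\]
Summing Proposition \ref{prop:key}(1) over $\g$ and folding the integral onto $\G\backslash Y$, we get
\[
N_\tau(\Phi)=\int_{\G\backslash Y}(\bar\varphi\circ\cG_{-\log\tau})\,\bar\psi\,dm,
\quad\text{where }\bar\varphi=\sum_{\g}\varphi\circ\g,\ \ \bar\psi=\sum_\g\psi\circ\g.
\]
Theorem \ref{thm:mix} therefore gives
\begin{equation}\label{eq:lim}
\lim_{\tau\to\infty}N_\tau(\Phi)=\frac{\omega(\varphi^+)\,\omega(\psi^-)}{|m|}.
\end{equation}

\begin{theorem}\label{thm:equi}
For every $f\in C_c(\cZ)$, as $\tau\to\infty$,
\[
N_\tau(f)\to\lambda(f):=\frac1{|m|}\iint\int_0^\infty f(r\,\eta_y\otimes\zeta_x)\,r^{\de-1}\,dr\,d\nu_y(\eta)\,d\nu_x(\zeta).
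\]
\end{theorem}

\begin{proof}
We first show that the measures $N_\tau$ are locally bounded. By Lemma \ref{lem:onto} and Proposition \ref{prop:key}(2), we can choose $\varphi,\psi\ge0$ so that $\Phi>0$ on the compact set $\{Z\in\cR:\frac12\le|Z|\le1\}$. This set contains all limits of sequences $\g_i/\tau_i$ with $\tau_i\to\infty$ and $\tau_i/2\le|\g_i|\le\tau_i$. By continuity, there is $c>0$ such that $\Phi(\g/\tau)\ge c$ whenever $\tau$ is large and $\tau/2\le|\g|\le\tau$. As $\Phi\ge0$, \eqref{eq:lim} shows that the number of such $\g$ is $O(\tau^\de)$. Summing over dyadic intervals gives a constant $A$ with $\#\{\g:|\g|\le\tau\}\le A\tau^\de$ for all $\tau>0$. In other words,
\[
N_\tau\{Z:|Z|\le R\}\le AR^\de\qquad(\tau\ge1,\ R>0).
\]

It thus suffices to identify the weak-$*$ limit $\lambda'$ of a convergent sequence $N_{\tau_i}$ with $\tau_i\to\infty$. Letting $R\to0$ in the last bound gives $\lambda'(\{0\})=0$. Since $\det(\g/\tau_i)\to0$, the measure $\lambda'$ is carried by $\cR$.

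For $F\in C_c(C\times C)$, define $F^\flat\in C_c(\cR)$ by
\[
F^\flat(p\otimes q)=\int_0^\infty F(sp,q/s)\,\frac{ds}s .
\]
We claim that
\begin{equation}\label{eq:flat}
\lambda'(F^\flat)=\frac1{|m|}\iint F\,d\omega\,d\omega .
\end{equation}
Both sides are Radon measures on $C\times C$, so it is enough to treat $F(p,q)=a(p)b(q)$ with $a,b\ge0$. Choose $\varphi,\psi$ as in Lemma \ref{lem:onto}. Then $F^\flat=\Phi$ on $\cR$ by Proposition \ref{prop:key}(2), and \eqref{eq:flat} follows from \eqref{eq:lim}.

Finally, let $f\in C_c(\cR)$, and take $h\in C_c(0,\infty)$ with $\int h(s)\,ds/s=1$. The function $F(p,q)=f(p\otimes q)\,h(q\cdot x)$ has compact support, and $F^\flat=f$. Substitute $q=s\zeta_x$ and $p=(r/s)\eta_y$ in \eqref{eq:flat}. Then $p\otimes q=r\,\eta_y\otimes\zeta_x$ and
\[
d\omega(p)\,d\omega(q)=r^{\de-1}\,dr\,d\nu_y(\eta)\,d\nu_x(\zeta)\,\frac{ds}s .
\]
Hence $\lambda'(f)=\lambda(f)$, and so $\lambda'=\lambda$.
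\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

For $z=(z_0,\vec z\,)\in V$ with $\vec z\ne0$, let $\theta(z)\in\pH$ be the ray through $(\|\vec z\,\|,\vec z\,)$. The map $\theta$ is continuous and invariant under positive scalars. For $u\in C$ we have $\theta(u)=[u]$. For $z\in\Hn\setminus\{x\}$, the point $\theta(z)$ is the end of the geodesic ray from $x$ through $z$.

Let $E$ be the set of $Z\in\cZ$ for which $\theta(Z^*y)$ and $\theta(Z\xi_x)$ are defined and
\[
Zx\cdot y\le\tfrac12,\qquad \theta(Z^*y)\in\Om_1,\qquad \theta(Z\xi_x)\in\Om_2 .
\]
(If $B_T(x)$ is taken to be open, use the strict inequality; nothing else changes.) The set $E$ is relatively compact, because the triangle inequality gives $|Z|\le e^{d(x,y)}\,Zx\cdot y$.

Put $\tau=2\cosh T$. For $Z=\g/\tau$, the three conditions say that
\[
\g^{-1}y\in B_T(x),\qquad \g^{-1}y\in S_x(\Om_1),\qquad \g\xi\in\Om_2,
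\]
except for at most one element $\g$, namely the one with $\g^{-1}y=x$. The number we wish to count is therefore $\tau^\de N_\tau(E)+O(1)$.

For $Z=r\,\eta_y\otimes\zeta_x$, on the other hand,
\[
Zx\cdot y=\frac r2,\qquad Z^*y=\frac r2\,\zeta_x,\qquad Z\xi_x=\frac r2\,(\zeta_x\cdot\xi_x)\,\eta_y .
\]
If $\zeta\ne\xi$, then $\zeta_x\cdot\xi_x>0$, and the three conditions become $r\le1$, $\zeta\in\Om_1$ and $\eta\in\Om_2$. By continuity of $\theta$, the indicator function of $E$ is constant near $Z$ in $\cZ$ unless
\[
r=1,\qquad\text{or}\quad\zeta\in\partial\Om_1\cup\{\xi\},\qquad\text{or}\quad\eta\in\partial\Om_2 .
\]
These exceptions are $\lambda$-null, by the hypothesis on $\Om_1,\Om_2$ and Lemma \ref{lem:atom}. Hence $\lambda(\partial E)=0$, and Theorem \ref{thm:equi} gives
\[
N_\tau(E)\to\lambda(E)=\frac{\nu_x(\Om_1)\,\nu_y(\Om_2)}{|m|}\int_0^1r^{\de-1}\,dr=\frac{\nu_x(\Om_1)\,\nu_y(\Om_2)}{\de\,|m|}.
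\]
Since $\tau^\de\sim e^{\de T}$, the theorem follows. \qed

\appendix
\section{Mixing of the geodesic flow}\label{app}

We prove Theorem \ref{thm:mix} by the Hopf argument for weak limits, following Babillot \cite{Bab} and Coud\`ene \cite{Cou}; see also \cite{CHT}. The method is theirs, and it is included to make the paper self-contained. Of the results in Section \ref{s:equi}, only Lemma \ref{lem:atom} is used.

We view elements of the real Hilbert space $L^2(m)$ as $\G$-invariant functions of $(u,w)\in Y$. Let $L^+$ be the space of those that agree almost everywhere with a Borel function of $u$ alone, and define $L^-$ similarly with $w$. Both spaces are closed, since a convergent sequence in $L^2$ has a subsequence converging almost everywhere.

\begin{lemma}\label{lem:const}
Every $f\in L^+\cap L^-$ is constant.
\end{lemma}

\begin{proof}
Write $f(u,w)=F(u)=F'(w)$ almost everywhere. Composing with $\arctan$, we may assume that these functions are bounded. The averages $\int h(t)f\circ\cG_t\,dt$, with $h\in C_c(\R)$, approximate $f$, and it suffices to treat them. So we may also assume that $F$ and $F'$ are continuous along each ray.

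Write $\nu=\nu_x$, and identify each $\zeta\in\pH$ with $\zeta_x$. For $\nu\times\nu$-almost every $(\eta,\zeta)$,
\begin{equation}\label{eq:FF}
F(r\eta)=F'\Big(\frac{2\zeta}{r\,\eta\cdot\zeta}\Big)\qquad\text{for all } r>0 .
\end{equation}
Applying this to $(\eta,\zeta)$, $(\eta',\zeta)$, $(\eta',\zeta')$ and $(\eta,\zeta')$ in turn, we find that, for almost every quadruple,
\[
F(r\eta)=F(\kappa r\eta)\quad\text{for all }r>0,\qquad\text{where }
\kappa=\frac{(\eta\cdot\zeta)(\eta'\cdot\zeta')}{(\eta'\cdot\zeta)(\eta\cdot\zeta')}.
\]
The multiplicative periods of $r\mapsto F(r\eta)$ form a closed subgroup $\Pi_\eta$ of $\R_{>0}$. For almost every $\eta$, this group contains $\kappa$ for almost all $(\eta',\zeta,\zeta')$. By continuity of $\kappa$, it then contains $\kappa$ for all distinct $\eta',\zeta,\zeta'\in\supp\nu\setminus\{\eta\}$.

Fix such an $\eta$ and send it to infinity by stereographic projection. In the resulting Euclidean coordinates, $\kappa=\|\eta'-\zeta'\|^2/\|\eta'-\zeta\|^2$. By Lemma \ref{lem:atom}, $\supp\nu$ has no isolated points. So we can find distinct points $\zeta,\zeta_1,\zeta_2,\dots$ of $\supp\nu\setminus\{\eta\}$ with $\zeta_k\to\zeta$. After passing to a subsequence, the vectors $\zeta_k-\zeta$ make angles less than $\pi/3$ with one another. Take $\eta'=\zeta_1$ and $\zeta'=\zeta_k$. Then $\kappa<1$ for large $k$, and $\kappa\to1$. Thus $\Pi_\eta$ is not discrete, and so $\Pi_\eta=\R_{>0}$.

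Hence $F$ is constant along almost every ray, and \eqref{eq:FF} gives $F(\eta)=F'(\zeta)$ for almost every $(\eta,\zeta)$. By Fubini's theorem, $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Let $U_tf=f\circ\cG_t$. The unit ball of operators on $L^2(m)$ is sequentially compact in the weak operator topology, and $U_{-t}=U_t^*$. It is therefore enough to show that any weak limit $P$ of a sequence $U_{t_i}$ with $t_i\to+\infty$ is the orthogonal projection onto the constants.

Let $f\in C_c(\G\backslash Y)$. By Mazur's lemma, there are convex combinations $f_k$ of $\{U_{t_i}f:i\ge k\}$ that converge to $Pf$ in norm and almost everywhere. Two vectors $(u,w)$ and $(u,w')$ lie on the same stable horosphere, so the distance between their images under $\cG_t$ tends to $0$ as $t\to+\infty$. Since $f$ is uniformly continuous, $\limsup_kf_k(u,w)$ does not depend on $w$. Thus $Pf\in L^+$. By density, the range of $P$ lies in $L^+$. The same argument for $U_{-t_i}\to P^*$ shows that the range of $P^*$ lies in $L^-$.

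The operator $P$ commutes with every $U_t$, and hence with the weak limit $P^*$. The range of $P^*P=PP^*$ therefore lies in $L^+\cap L^-$, which consists of the constants by Lemma \ref{lem:const}. If $f$ is orthogonal to the constants, then $\|Pf\|^2=\langle P^*Pf,f\rangle=0$. Since $P1=1$, this completes the proof.
\end{proof}

\end{document}
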